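\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\me}{\mathsf m}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Factorization for killed subordinate Markov processes]{Heat kernel and Green function factorization for arbitrary killed subordinate Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates for the heat kernel and the Green function of a subordinate Markov process killed on leaving an arbitrary set and at an arbitrary non-negative rate. The underlying process is arbitrary, and the constants depend only on the subordinator. As applications, we obtain sharp Green function estimates at all large distances for fractional Laplacians in arbitrary subsets of negatively curved manifolds, sharp estimates for the fully fractional heat operator in arbitrary space-time sets, and a uniform boundary Harnack principle.
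\end{abstract}
\maketitle

\section{Introduction}

Killing a Markov process changes its heat kernel in a way that can seldom be computed. The most flexible description known is approximate factorization: the killed kernel is comparable to the free one multiplied by two survival probabilities, one for each endpoint. Varopoulos \cite{Var} proved this for diffusions in Lipschitz domains. Bogdan, Grzywny and Ryznar \cite{BGR} proved it for the fractional Laplacian in $\kappa$-fat sets, following the explicit estimates of \cite{CKS}. It was extended to critical killing in \cite{CKSV20} and to a large class of non-symmetric jump processes in \cite{CS}. The elliptic counterpart, in which mean exit times replace survival probabilities, is the uniform boundary Harnack principle \cite{BKK08,KSV12,BKK15,CC}.

The purpose of this paper is to prove a factorization for subordinate Markov processes with no hypothesis on the process that is subordinated. Our starting point is the work of Cho, Kim, Song and Vondra\v cek \cite{CKSV22}. They estimated the heat kernel of $X_t=Y_{S_t}$ when the state space is volume doubling and two-sided bounds for $Y$, with a boundary function, are given; see also \cite{GT}. The boundary terms they found led to a theory of jump kernels which degenerate or blow up at the boundary \cite{CKSV-deg,CKSV26}. All these results on killed processes use geometry. They need volume doubling or comparability of the jump kernel on the scale in question, and for heat kernels they also need a regular domain. We show that for subordinate processes the mechanism behind factorization is one-dimensional and needs none of this.

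We first describe the case of a $\beta$-stable subordinator $S$, $\beta\in(0,1)$, with L\'evy density $\nu(s)=\beta s^{-1-\beta}/\Gamma(1-\beta)$. Let $Y$ be an independent Markov process with a transition density $p(s,x,y)$. It need not be symmetric, conservative or continuous. The jump kernel of $X_t=Y_{S_t}$ is
$$J(x,y)=\int_0^\infty p(s,x,y)\nu(s)\,ds.$$
Let $D$ be a Borel set and $V\ge0$ a Borel function. Let $q_D(t,x,y)$ and $G_D(x,y)$ be the heat kernel and the Green function of $X$ killed on leaving $D$ and at rate $V$. Since $Y$ may itself be killed, this covers killing before subordination, after it, or both.

Under $\P^s_{x,y}$, let $Y$ be a bridge from $x$ to $y$ of duration $s$, and let $S^+,S^-$ be independent copies of $S$. We subordinate the bridge from both ends:
$$X^+_r=Y_{S^+_r},\qquad X^-_r=Y_{s-S^-_r}.$$
Each of these processes is killed on leaving $D$, at rate $V$ (with its own clock), and when its subordinator exceeds $s$. Let $\zeta^\pm$ be the lifetimes and $\tau^\pm=\zeta^\pm\wedge\inf\{r:S^\pm_r>s/2\}$. Put
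\begin{align*}
W(t,x,y)&=\int_0^\infty p(s,x,y)\nu(s)\int_0^t\P^s_{x,y}\big(\zeta^+>r,\ \zeta^->t-r,\ S^+_r+S^-_{t-r}\le s\big)\,dr\,ds,\\
I(t,x,y)&=\int_0^\infty p(s,x,y)\nu(s)\,\E^s_{x,y}\big[(\tau^+\wedge t)(\tau^-\wedge t)\big]\,ds.
\end{align*}

\begin{thm}\label{t:special}
There are $c,C>0$, depending only on $\beta$, such that the following estimates hold for all $Y$, $D$, $V$, $x$, $t>0$ and almost all $y$.

(1) For $\eps\in(0,1/2]$,
$$c\,W(t,x,y)\le q_D(t,x,y)\le C\eps^{-2}\,W((1-\eps)t,x,y).$$

(2) With $\kappa_\beta=4^\beta\pi\beta/\sin(\pi\beta)$,
$$\tfrac14I(t,x,y)\le\int_0^tq_D(r,x,y)\,dr\le\kappa_\beta I(t,x,y),\qquad I(\infty,x,y)\le G_D(x,y)\le\kappa_\beta I(\infty,x,y).$$
\end{thm}

\begin{remark}
(1) The Green function is thus comparable to the jump kernel times an average of the product of two lifetimes. The new feature is that the lifetimes are measured along the bridge. This is what allows the formula to hold in every geometry.

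(2) The constant $\kappa_\beta$ is attained when there is no killing. Since $\eps$ is arbitrary, $W$ captures the exact exponential rate of decay of $q_D$ in time. See Remark \ref{r:sharp} for the sharpness of the underlying one-dimensional bounds.
\end{remark}

The two lifetimes decouple when the bridge forgets its starting point. Here is an example with exponential volume growth. Let $M$ be a complete simply connected manifold of dimension at least two, with sectional curvature between two negative constants. Let $Y$ be the diffusion generated by $\Delta$ and let $g$ be its Green function, so that $X$ is generated by $-(-\Delta)^\beta$. Start at $x$ the diffusion conditioned to end at $y$, that is, its $g(\cdot,y)$-transform. Subordinate it by $S$, and kill the result on leaving $D$ and at rate $V$. If $\zeta$ is the lifetime, let $\me(t,x,y)=\E[\zeta\wedge t]$.

\begin{thm}\label{t:special2}
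For all $D$, $V$, $x$, $t\in(0,\infty]$ and almost all $y$ with $\dist(x,y)\ge1$,
$$\int_0^tq_D(r,x,y)\,dr\simeq\frac{g(x,y)}{\dist(x,y)^{1+\beta}}\,\me(t,x,y)\,\me(t,y,x).$$
The constants depend only on $\beta$, the dimension and the curvature bounds. The case $t=\infty$ is a two-sided estimate of $G_D$.
\end{thm}

In this example $J(x',y)/J(x,y)$ can be exponentially large in $\dist(x,x')$. The methods cited above therefore lose uniformity at large scales. To our knowledge, Theorem \ref{t:special2} is new already in hyperbolic space.

We now describe the organization of the paper. Section \ref{s:sub} concerns a subordinator killed outside an arbitrary subset of the line. Its main tool is a monotonicity property of the occupation measure, Lemma \ref{l:mono}. In Section \ref{s:main} we condition on the path of $Y$ and obtain the main result, Theorem \ref{t:main}. It allows every complete Bernstein function with scaling indices in $(0,1)$ and does not require densities. In Section \ref{s:sep} we separate the two ends of the bridge. This gives Theorem \ref{t:special2}, and also estimates with the exact Gaussian factor for the operator $(\partial_t-\Delta)^\beta$ of \cite{NS,ST}. Section \ref{s:bhp} treats harmonic functions, and Section \ref{s:ex} contains examples.

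Viewing the killing of $X$ through the range of $S$ goes back at least to Song and Vondra\v cek \cite{SV}. Identity \eqref{e:bias} below is a killed version of the classical integral equation for infinitely divisible densities \cite{SvH}. The nested stopping times of Sections \ref{s:sep} and \ref{s:bhp} are in the spirit of the box method \cite{BB}.

Two limitations should be stated. Like other results for arbitrary sets, our estimates reduce kernels to survival probabilities and mean lifetimes, and do not evaluate these in general. Also, upper scaling index one, which is allowed in \cite{CKSV22}, is excluded here, and $\kappa_\beta\to\infty$ as $\beta\to1$.

\smallskip
{\bf Notation.} We write $f\simeq g$ if $f/g$ lies between two positive constants. The constants $c,C$ may change from line to line. Events involving the hitting of Borel sets are universally measurable, and we work with completed measures.

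\section{Estimates on killed subordinators}\label{s:sub}

Let $S$ be a driftless subordinator whose Laplace exponent $\phi$ is an unbounded complete Bernstein function \cite{SSV}. Its L\'evy measure and its potential measure have non-increasing densities $\nu$ and $u$, and $S_t$ has a density $\eta_t$. Put
$$w(s)=\int_s^\infty\nu(z)\,dz,\qquad U(s)=\int_0^su(z)\,dz,\qquad T_c=\inf\{t:S_t>c\}.$$
Taking Laplace transforms gives $u*w=1$. Except in Lemma \ref{l:mono} and Proposition \ref{p:green}, we make the following assumption.

\smallskip
\noindent{\bf (Sc)} There are $0<\beta_1\le\beta_2<1$ and $c_0\ge1$ such that
$$c_0^{-1}a^{\beta_1}\le\phi(a\lambda)/\phi(\lambda)\le c_0a^{\beta_2}\qquad\text{for all }a\ge1,\ \lambda>0.$$

Under {\bf (Sc)} it is known \cite[Section 2]{KSV14} that
\begin{equation}\label{e:sc}
s\nu(s)\simeq w(s)\simeq\phi(1/s)\simeq\frac1{U(s)}\simeq\frac1{su(s)},\qquad s>0.
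\end{equation}

Fix a Borel set $A\subset\R$ and a Borel function $v:\R\to[0,\infty]$. For a path $\omega$ let
$$M_t(\omega)=\exp\Big(-\int_0^tv(\omega_r)\,dr\Big)\1\{\omega_r\in A\text{ for all }r\in[0,t]\},$$
and let $M_{t-}$ be the same expression with $[0,t)$ in place of $[0,t]$. Define sub-Markov semigroups by
$$K_tk(a)=\E[k(a+S_t)M_t(a+S)],\qquad\wh K_tk(b)=\E[k(b-S_t)M_t(b-S)].$$
By the compensation formula, almost surely neither path has a jump time $r$ such that $\omega$ stays in $A$ on $[0,r)$ while $\omega_{r-}\notin A$. So $M_t$ is almost surely unchanged if we also require the left limits to lie in $A$. Time reversal of $S$ then gives
\begin{equation}\label{e:dual}
da\,K_t(a,db)=db\,\wh K_t(b,da).
\end{equation}

Let $f_t$ be the density of $K_t(0,\cdot)$. For $t\in(0,\infty]$ let $\Gamma_t=\int_0^tK_r(0,\cdot)\,dr$, with density $\gamma_t$, and put
$$e_t(c)=\Gamma_t([0,c]),\qquad \wh e^{\,s}_t(c)=\int_0^t\wh K_r(s,[s-c,s])\,dr.$$
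Thus $e_t(c)$ is the mean of the minimum of $t$, $T_c$ and the lifetime. It is continuous in $c$. Since $K_r(0,[0,c])$ is non-increasing in $r$, we have $e_{2t}\le2e_t$. By reflection, every statement about $e_t$ also holds for $\wh e^{\,s}_t$.

\begin{lemma}\label{l:mono}
The function $e_t(c)/U(c)$ is non-increasing in $c$, and hence so is $e_t(c)/c$. Moreover,
\begin{equation}\label{e:flux}
(\Gamma_t*w)(c)\le e_t(c)/U(c)\qquad\text{for almost all }c.
\end{equation}
For every $c>0$ and every non-decreasing $k\ge0$ on $[0,c]$,
\begin{equation}\label{e:dom}
\int_0^ck\,d\Gamma_t\le\frac{e_t(c)}{U(c)}\int_0^ck(a)u(a)\,da.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi(c)=\E[M_{T_c-}(S);T_c\le t]$ is non-increasing. The closed range of $S$ is Lebesgue-null, so almost every level $c$ is almost surely crossed by a jump. For such $c$ the compensation formula gives $\chi(c)=(\Gamma_t*w)(c)$. Convolving with $u$, we obtain $e_t=\chi*u$. In particular $e_t(c)\ge\chi(c)U(c)$, which is \eqref{e:flux}.

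Write $\chi=\int_0^1\1_{[0,b(\theta))}\,d\theta$ almost everywhere, with $b(\theta)\in[0,\infty]$. Then
$$\frac{e_t(c)}{U(c)}=\int_0^1\Big(1-\frac{U((c-b(\theta))_+)}{U(c)}\Big)d\theta.$$
The function $U$ is concave, hence log-concave, so the integrand is non-increasing in $c$. Concavity also shows that $U(c)/c$ is non-increasing. Finally, for $a<c$,
$$\Gamma_t((a,c])=e_t(c)-e_t(a)\le\frac{e_t(c)}{U(c)}\big(U(c)-U(a)\big),$$
and this implies \eqref{e:dom}.
\end{proof}

\begin{prop}\label{p:green}
For $t\in(0,\infty]$ and almost all $s>0$,
$$\nu(s)\,e_{t/2}(s/2)\,\wh e^{\,s}_{t/2}(s/2)\le\gamma_t(s)\le\frac{u(s)}{U(s/2)^2}\,e_t(s/2)\,\wh e^{\,s}_t(s/2).$$
\end{prop}

\begin{proof}
Decompose the path at its jump across a level $c$. By the compensation formula and \eqref{e:dual}, for almost all pairs $c<s$,
\begin{equation}\label{e:cross}
\gamma_t(s)=\iint_{r+r'<t}dr\,dr'\iint_{a<c<b}K_r(0,da)\,\nu(b-a)\,\wh K_{r'}(s,db).
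\end{equation}
Restricting to $r,r'<t/2$ and using $\nu(b-a)\ge\nu(s)$, we get
$$\gamma_t(s)\ge\nu(s)\,e_{t/2}(c)\,\wh e^{\,s}_{t/2}(s-c).$$
For the upper bound, extend the integration to $r,r'<t$. The function $\nu(b-a)$ is non-decreasing in $a$ and in $s-b$. Two applications of \eqref{e:dom} give
$$\gamma_t(s)\le\frac{e_t(c)\,\wh e^{\,s}_t(s-c)}{U(c)U(s-c)}\iint_{0<a<c<b<s}u(a)\nu(b-a)u(s-b)\,da\,db.$$
The last integral equals $u(s)$, by \eqref{e:cross} with $t=\infty$ and no killing. For almost every $s$ both bounds hold for almost every $c\in(0,s)$, and we let $c\to s/2$.
\end{proof}

We turn to fixed times. Writing $S_t$ as the sum of its jumps, and using the compensation formula and \eqref{e:dual}, we find that for almost all $s$
\begin{equation}\label{e:bias}
sf_t(s)=\int_0^tdr\iint_{a<b}K_r(0,da)\,(b-a)\nu(b-a)\,\wh K_{t-r}(s,db).
\end{equation}
Without killing this reads
\begin{equation}\label{e:bias0}
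s\eta_t(s)=t\int_0^sz\nu(z)\eta_t(s-z)\,dz.
\end{equation}
The first bound in the next lemma is well known. We include its short proof.

\begin{lemma}\label{l:one}
There is $C=C(\phi)$ such that $\eta_t(s)\le Ct\nu(s)$ and $f_t(s)\le C\nu(s)e_t(s)$ for all $t>0$ and almost all $s$.
\end{lemma}

\begin{proof}
By \eqref{e:sc}, $\int(1-\cos\xi z)\nu(z)\,dz\ge c\,\phi(|\xi|)$. Fourier inversion and {\bf (Sc)} show that $\eta_t$ is continuous and $\eta_t\le C\phi^{-1}(1/t)$. Hence \eqref{e:bias0} holds for all $s$, and $\mu=\eta_t/(t\nu)$ is bounded on bounded intervals. Split the integral in \eqref{e:bias0} at $s/2$. Since $\int_0^sz\nu(z)\,dz\le Cs\phi(1/s)$, we get
$$\mu(s)\le C_1t\phi(1/s)\sup_{(0,s]}\mu+C_1.$$
If $C_1t\phi(1/s)\ge1/2$, then $\phi^{-1}(1/t)\le C/s$, and so $\mu(s)\le C/(ts\nu(s))\le C$. These two estimates show that $\mu$ is bounded by a constant depending only on $\phi$.

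In \eqref{e:bias} we now use $\wh K_{t-r}(s,db)\le\eta_{t-r}(s-b)\,db$. By \eqref{e:bias0}, the integral over $b$ is at most
$$(s-a)\frac{\eta_{t-r}(s-a)}{t-r}\le C(s-a)\nu(s-a)\le Cw(s-a).$$
Thus $sf_t(s)\le C(\Gamma_t*w)(s)$. The second bound follows from \eqref{e:flux} and \eqref{e:sc}.
\end{proof}

Define
$$H_s(r,r')=\iint_{a\le b}K_r(0,da)\,\wh K_{r'}(s,db),\qquad F_t(s)=\int_0^tH_s(r,t-r)\,dr.$$
Here $H_s(r,r')$ is the probability that two independent killed subordinators, started at the ends of $[0,s]$ and moving towards each other, are alive at times $r$ and $r'$ and have not crossed. It is non-increasing in both variables. Therefore
\begin{equation}\label{e:Fmono}
F_t(s)/t=\int_0^1H_s(\theta t,(1-\theta)t)\,d\theta\quad\text{is non-increasing in }t.
\end{equation}
We also have $H_s(r,r')\le K_r(0,[0,s])\wh K_{r'}(s,[0,s])$. If $r'\ge t/2$, the second factor is at most $2\wh e^{\,s}_t(s)/t$, and similarly for the first. Splitting the integral defining $F_t$ at $t/2$ and using Lemma \ref{l:mono}, we obtain
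\begin{equation}\label{e:Fup}
F_t(s)\le\frac4t\,e_t(s)\,\wh e^{\,s}_t(s)\le\frac{16}t\,e_t(s/2)\,\wh e^{\,s}_t(s/2).
\end{equation}

\begin{prop}\label{p:heat}
There are $c,C>0$, depending only on $\phi$, such that for $t>0$, $\eps\in(0,1/2]$ and almost all $s$,
$$c\,\nu(s)F_t(s)\le f_t(s)\le C\eps^{-2}\nu(s)F_{(1-\eps)t}(s).$$
\end{prop}

\begin{proof}
By \eqref{e:sc}, $z\nu(z)\ge cs\nu(s)$ for $z\le s$. The lower bound is then immediate from \eqref{e:bias}.

Let $n=\lceil1/\eps\rceil\ge2$ and $\delta=t/n$. A path with $S_t=s$ has an increment of at least $s/n$ over one of the intervals $[k\delta,(k+1)\delta]$, $0\le k<n$. Let $f^{(k)}(s)$ be the contribution to $f_t(s)$ of the paths for which this happens on the $k$-th interval. By Lemma \ref{l:one}, applied with starting point $a$, the density of $K_\delta(a,\cdot)$ at almost every $b\ge a+s/n$ is at most
$$C\nu(s/n)\int_0^\delta K_r(a,[a,b])\,dr.$$
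For $k\le n-2$, integrate this against $K_{k\delta}(0,da)\wh K_{t-(k+1)\delta}(s,db)$. Using the monotonicity of $H_s$, we get
$$f^{(k)}(s)\le C\nu(s/n)\int_{k\delta}^{(k+1)\delta}H_s(r,t-(k+1)\delta)\,dr\le C\nu(s/n)\int_{k\delta}^{(k+1)\delta}H_s(r,t-\delta-r)\,dr.$$
The sum of these terms is at most $C\nu(s/n)F_{t-\delta}(s)$.

On the last interval we apply Lemma \ref{l:one} to $\wh K$ instead, and use \eqref{e:dual}. Since $\delta\le t-\delta$, this gives
$$f^{(n-1)}(s)\le C\nu(s/n)\int_0^\delta H_s(t-\delta,r)\,dr\le C\nu(s/n)F_{t-\delta}(s).$$
Finally, $\nu(s/n)\le Cn^2\nu(s)$ by \eqref{e:sc}, and $F_{t-\delta}\le2F_{(1-\eps)t}$ by \eqref{e:Fmono}.
\end{proof}

\begin{remark}\label{r:sharp}
Take $t=\infty$ in Proposition \ref{p:green}. Without killing, the upper bound is an equality. If $v=0$, $A=[0,\delta]\cup[1-\delta,1]$ and $s\in(1-\delta,1)$, then \eqref{e:cross} bounds $\gamma_\infty(s)$ by $\nu(1-2\delta)/\nu(s)$ times the lower bound. Letting $\delta\to0$, we see that both constants are optimal.

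In Proposition \ref{p:heat} one cannot take $\eps=0$, whatever the constant. For $\phi(\lambda)=\sqrt\lambda$ and no killing,
$$\frac{f_t(s)}{\nu(s)F_t(s)}=\frac{e^{-t^2/(4s)}}{\operatorname{erfc}(t/(2\sqrt s))},$$
which is unbounded.
\end{remark}

\section{Heat kernel and Green function estimates}\label{s:main}

Let $Y$ be a Markov process with c\`adl\`ag paths in a Polish space $E$, possibly sent to a cemetery point at a finite time. Functions on $E$ are extended by zero to the cemetery. Let $S$ be an independent subordinator satisfying {\bf (Sc)}, and let $X_t=Y_{S_t}$. For a Borel set $D\subset E$ and a Borel function $V:E\to[0,\infty]$, define
$$Q_t(x,B)=\E_x\Big[\exp\Big(-\int_0^tV(X_r)\,dr\Big);\ X_r\in D\text{ for all }r\le t,\ X_t\in B\Big].$$
For each path of $Y$ we apply Section \ref{s:sub} with
\begin{equation}\label{e:Av}
A=\{s\ge0:Y_s\in D\},\qquad v(s)=V(Y_s).
\end{equation}
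Then $F_t(s)$, $e_t(s/2)$ and $\wh e^{\,s}_t(s/2)$ are functions of $(Y_r)_{r\le s}$. Put
\begin{align*}
W_t(x,B)&=\E_x\int_0^\infty\1_B(Y_s)F_t(s)\nu(s)\,ds,\\
I_t(x,B)&=\E_x\int_0^\infty\1_B(Y_s)\,e_t(s/2)\,\wh e^{\,s}_t(s/2)\,\nu(s)\,ds.
\end{align*}
Let $\kappa=\sup_{s>0}u(s)/(\nu(s)U(s/2)^2)$. This is finite by \eqref{e:sc}.

\begin{thm}\label{t:main}
There are $c,C>0$, depending only on $\phi$, such that the following inequalities between kernels hold for all $Y$, $D$, $V$ and $t>0$.

(i) For $\eps\in(0,1/2]$, $\ c\,W_t\le Q_t\le C\eps^{-2}W_{(1-\eps)t}$.

(ii) $\frac14I_t\le\int_0^tQ_r\,dr\le\kappa I_t$, and $I_\infty\le\int_0^\infty Q_r\,dr\le\kappa I_\infty$.

(iii) $Q_t\le Ct^{-1}I_t$, and $Q_{t'}\le C(t'/t)Q_t$ for $t'\ge2t$.
\end{thm}

\begin{proof}
Given $Y$, the process $X$ stays in $D$ up to time $t$ exactly when $S$ stays in $A$, and $V(X_r)=v(S_r)$. By independence,
$$Q_t(x,B)=\E_x\int_0^\infty\1_B(Y_s)f_t(s)\,ds.$$
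Now (i) follows from Proposition \ref{p:heat}, and (ii) from Proposition \ref{p:green} and $e_t\le2e_{t/2}$. For (iii), use (i) with $\eps=1/2$ together with \eqref{e:Fup} and \eqref{e:Fmono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:special}]
Disintegrate $W_t$ and $I_t$ with respect to $Y_s=y$. Given the bridge, $X^+$ and $X^-$ are independent. Hence the densities of $W_t$ and $I_t$ are $W(t,x,y)$ and $I(t,x,y)$. For the stable subordinator, $u(s)=s^{\beta-1}/\Gamma(\beta)$ and $U(s)=s^\beta/\Gamma(1+\beta)$. Therefore $\kappa=4^\beta\Gamma(1+\beta)\Gamma(1-\beta)=\kappa_\beta$.
\end{proof}

\section{Separation of the two ends}\label{s:sep}

The expectation of $e_t$ could in principle be dominated by rare paths of $Y$ which travel far and fast. The next lemma rules this out. It uses only the monotonicity in Lemma \ref{l:mono}.

\begin{lemma}\label{l:loc}
Let $e(c)\ge0$ be a continuous adapted non-decreasing process such that $e(c)/c$ is non-increasing. Let $s>0$, and let $\sigma_0\ge\sigma_1\ge\cdots$ be stopping times with $\inf_j\sigma_j>0$. Suppose that for $j\ge1$,
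$$\P\big(\sigma_{j-1}<\sigma_j+2^{1-j}s\mid\FF_{\sigma_j}\big)\le\eps_j\quad\text{on }\{\sigma_j<\infty\}.$$
Then, with $\rho=\sigma_0\wedge s$,
$$\E\Big[e(\rho)\frac s\rho\Big]\le\Big(1+\sum_{j\ge1}2^j\eps_j\Big)\E\,e(\rho).$$
\end{lemma}

\begin{proof}
Let $j\ge0$ be the least index with $\sigma_j\ge2^{-j}s$. If $j=0$, then $\rho=s$. If $j\ge1$, then $\sigma_{j-1}<2^{1-j}s$ and $\rho\ge2^{-j}s$, so
$$e(\rho)\frac s\rho\le2^je(2^{-j}s)\le2^je(\sigma_j\wedge s).$$
Consequently,
$$e(\rho)\frac s\rho\le e(\rho)+\sum_{j\ge1}2^je(\sigma_j\wedge s)\1\{\sigma_{j-1}<2^{1-j}s\}.$$
The variable $e(\sigma_j\wedge s)$ is $\FF_{\sigma_j}$-measurable and at most $e(\rho)$. Taking expectations finishes the proof.
\end{proof}

In the rest of this section we fix $t\in(0,\infty]$ and write $e=e_t$ and $\wh e=\wh e^{\,s}_t$.

\subsection{The fully fractional heat operator}

Let $B$ be the Brownian motion in $\R^d$ generated by $\Delta$, with density $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$. Let $Y_r=(x+B_r,\theta-r)$. Then $X$ is generated by $-\phi(\partial_\theta-\Delta)$ on $\R^{d+1}$.

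For $z=(x,\theta)$ and $z'=(y,\theta-s)$ with $s>0$, consider the two processes
$$r\mapsto\Big(x+\frac rs(y-x)+B_r,\ \theta-r\Big),\qquad r\mapsto\Big(y+\frac rs(x-y)+B_r,\ \theta-s+r\Big),\qquad 0\le r\le s.$$
Let $\me^+(t,z,z')$ and $\me^-(t,z,z')$ be the expectations of $e_t(s)$ for these processes. They are the mean truncated lifetimes of two subordinate Brownian motions with constant drift.

\begin{thm}\label{t:master}
For all Borel $D\subset\R^{d+1}$, $V\ge0$, $z$ and $t\in(0,\infty]$, the density of $\int_0^tQ_r(z,\cdot)\,dr$ at almost every $z'=(y,\theta-s)$, $s>0$, is comparable to
$$\nu(s)\,p_s(x-y)\,\me^+(t,z,z')\,\me^-(t,z,z').$$
The constants depend only on $d$ and $\phi$.
\end{thm}

\begin{proof}
By Theorem \ref{t:main}(ii), the density is comparable to $\nu(s)p_s(x-y)\E[e(s/2)\wh e(s/2)]$. In this expectation the spatial path is $x+r(y-x)/s+b_r$, where $b$ is a bridge from $0$ to $0$ of duration $s$. By Lemma \ref{l:mono} we may replace $s/2$ by $s/4$.

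The law of the pair $(b_r,b_{s-r})_{r\le s/4}$ has density
$$Z=p_{s/2}(B_{s/4}-B'_{s/4})/p_s(0)\le2^{d/2}$$
with respect to two independent Brownian motions $B,B'$. This gives the upper bound.

Let $\sigma_j$ be the exit time of $B$ from the ball about $0$ of radius $\frac{\sqrt s}2(1+\frac1{j+1})$. Let $\rho=\sigma_0\wedge(s/4)$, and define $\rho'$ in the same way from $B'$. Lemma \ref{l:loc} applies with $s/4$ in place of $s$ and $\eps_j=C\exp(-c2^jj^{-4})$. Since $e(s)\le e(\rho)s/\rho$, it gives $\me^+\le C\,\E e(\rho)$. Likewise $\me^-\le C\,\E\wh e(\rho')$. By the strong Markov property, the conditional expectation of $Z$ given the two stopped paths is
$$p_{s-\rho-\rho'}(B_\rho-B'_{\rho'})/p_s(0)\ge\exp(-2).$$
Hence the expectation for the bridge is at least $c\,\E e(\rho)\,\E\wh e(\rho')\ge c\,\me^+\me^-$.
\end{proof}

\subsection{Negatively curved manifolds}

Let $M$, $Y$ and $g$ be as in Theorem \ref{t:special2}. Constants may now depend on $\phi$, the dimension and the curvature bounds. We use three classical facts.
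\begin{itemize}
\item[(a)] $|\nabla\log g(\cdot,y)|\le C$ outside $B(y,1/8)$, by \cite{CY75}.
\item[(b)] There is $a>0$ such that, for $\dist(x,y)\ge1/2$,
$$g(x,y)\ge c\exp(-C\dist(x,y)),\qquad\int_0^\infty \exp(as)\,p(s,x,y)\,ds\le C.$$
This follows from heat kernel comparison with spaces of constant curvature \cite{CY81,DGM}.
\item[(c)] (Ancona's inequality \cite{An}, combined with the local Harnack inequality.) Suppose that $z,z',o$ are at mutual distances at least $1/4$ and that $o$ is within distance $R_0$ of the geodesic $[z,z']$. Then $g(z,z')\simeq g(z,o)g(o,z')$, with constants depending also on $R_0$.
\end{itemize}

The law of the diffusion conditioned to end at $y$ is
$$\P_x^y=\frac1{g(x,y)}\int_0^\infty p(s,x,y)\,\P^s_{x,y}\,ds.$$
Let $\ell$ be its duration. Time reversal takes $\P_x^y$ to $\P_y^x$.

\begin{lemma}\label{l:dur}
(i) Let $\sigma$ be the exit time from a ball $B(z,l)$ disjoint from $B(y,1/8)$. Then for $\lambda\ge1$ and $\theta>0$,
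$$\P_z^y(\sigma\le\theta)\le2\exp(C\lambda^2\theta-\lambda l).$$

(ii) For each $k\in\R$ there is $C_k$ such that $\E_x^y[(\ell/R)^k]\le C_k$ whenever $R=\dist(x,y)\ge1/2$.
\end{lemma}

\begin{proof}
(i) The conditioned generator is $L=\Delta+2\nabla\log g(\cdot,y)\cdot\nabla$. By (a) and the Laplacian comparison theorem, $\psi=\cosh(\lambda\dist(z,\cdot))$ satisfies $L\psi\le C\lambda^2\psi$ in the ball. Apply optional stopping to the supermartingale $\exp(-C\lambda^2r)\psi(Y_r)$.

(ii) By (b), $\P_x^y(\ell>NR)\le C\exp((C-aN)R)$. By (i) with $l=R/4$ and $\lambda=\delta^{-1/2}$, for $\delta\le1$ we have
$$\P_x^y(\ell\le\delta R)\le2\exp\big((C-\delta^{-1/2}/4)R\big).$$
These tail bounds give all moments, uniformly in $R\ge1/2$.
\end{proof}

Let $R=\dist(x,y)\ge1$, and let $\rho$ be the minimum of $R$ and the exit time from $B(x,R/4)$. Put
$$\me(t,x,y)=\E_x^y\,e_t(\ell),\qquad\pi(t,x,y)=\E_x^y\,K_t(0,[0,\rho]).$$
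The first quantity is the one defined in the introduction. The second is the probability that the subordinate conditioned process is alive at time $t$ and that $S_t\le\rho$.

\begin{thm}\label{t:neg}
For all Borel $D\subset M$, $V\ge0$, $x$ and almost all $y$ with $R=\dist(x,y)\ge1$, we have $J(x,y)\simeq g(x,y)\nu(R)$ and
\begin{equation}\label{e:neg1}
\int_0^tq_D(r,x,y)\,dr\simeq J(x,y)\,\me(t,x,y)\,\me(t,y,x),\qquad t\in(0,\infty].
\end{equation}
For $t<\infty$,
\begin{equation}\label{e:neg2}
c\,tJ(x,y)\,\pi(t,x,y)\,\pi(t,y,x)\le q_D(t,x,y)\le\frac Ct\,J(x,y)\,\me(t,x,y)\,\me(t,y,x).
\end{equation}
Moreover, $\me(t,x,y)\simeq\E_x^y\,e_t(\rho)$. In particular, up to constants, $G_D(x,y)$ depends only on the restrictions of $D$ and $V$ to $B(x,R/4)\cup B(y,R/4)$.
\end{thm}

\begin{proof}
By \eqref{e:sc},
\begin{equation}\label{e:nu}
c\big(1\wedge(R/\ell)^2\big)\le\nu(\ell)/\nu(R)\le C\big(1\vee(R/\ell)^2\big).
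\end{equation}
Since $J(x,y)=g(x,y)\E_x^y\nu(\ell)$, the estimate of $J$ follows from Lemma \ref{l:dur}(ii).

Let $\wh\rho$ be the analogue of $\rho$ for the reversed path and the ball $B(y,R/4)$. The two balls have disjoint closures, so $\rho+\wh\rho<\ell$. Put $z=Y_\rho$ and $z'=Y_{\ell-\wh\rho}$. Apply the strong Markov property at $\rho$, reverse the remaining path, and apply it again at $\wh\rho$. This shows two things.

First, given the two end pieces, the middle piece has law $\P_z^{z'}$. Its duration $\ell'$ satisfies $\ell'\le\ell\le\ell'+2R$, and $R/2\le\dist(z,z')\le3R/2$. By Lemma \ref{l:dur}(ii), all conditional moments of $\ell/R$, positive and negative, are bounded.

Second, the joint law of the end pieces has density
$$\frac{g(z,z')\,g(x,y)}{g(z,y)\,g(x,z')}$$
with respect to the product of their marginal laws. Since $M$ is Gromov hyperbolic, each of the geodesics $[z,z']$, $[z,y]$, $[x,z']$ passes within a bounded distance of the midpoint of $[x,y]$. By (c), this density is comparable to $1$.

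By Lemma \ref{l:mono},
$$\tfrac12e(\rho)\le e(\ell/2)\le e(\ell)\le e(\rho)\,\ell/\rho,$$
and the same holds for $\wh e$ and $\wh\rho$. Combining these facts with \eqref{e:nu}, we obtain
$$c\,\E_x^y[e(\rho)]\,\E_x^y[\wh e(\wh\rho)]\le\frac{\E_x^y[\nu(\ell)e(\ell/2)\wh e(\ell/2)]}{\nu(R)}\le C\,\E_x^y\Big[e(\rho)\frac R\rho\Big]\E_x^y\Big[\wh e(\wh\rho)\frac R{\wh\rho}\Big]$$
and
$$\E_x^y[e(\rho)]\le\me(t,x,y)\le C\,\E_x^y[e(\rho)R/\rho].$$

Now apply Lemma \ref{l:loc} with $s=R$, taking for $\sigma_j$ the exit time from $B(x,\frac R8(1+\frac1{j+1}))$. By Lemma \ref{l:dur}(i) with $\lambda=2^{j/2}$, we may take
$$\eps_j=1\wedge2\exp\Big(R\Big(C-\frac{2^{j/2}}{8j(j+1)}\Big)\Big).$$
The sum $\sum2^j\eps_j$ is bounded uniformly in $R\ge1$. Hence $\E_x^y[e(\rho)R/\rho]\le C\E_x^y[e(\rho)]$, and likewise at the other end. This proves $\me(t,x,y)\simeq\E_x^ye(\rho)$. It also shows that the density of $I_t$ satisfies
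$$g(x,y)\,\E_x^y[\nu(\ell)e(\ell/2)\wh e(\ell/2)]\simeq J(x,y)\,\me(t,x,y)\,\me(t,y,x).$$
Theorem \ref{t:main}(ii) and (iii) now give \eqref{e:neg1} and the upper bound in \eqref{e:neg2}.

Finally, $\rho+\wh\rho<\ell$ implies
$$F_t(\ell)\ge t\,K_t(0,[0,\rho])\,\wh K_t(\ell,[\ell-\wh\rho,\ell]).$$
The two factors depend only on the respective end pieces. The lower bound in \eqref{e:neg2} follows from Theorem \ref{t:main}(i) by the same conditioning.
\end{proof}

Theorem \ref{t:special2} is the case $\phi(\lambda)=\lambda^\beta$.

\section{Boundary Harnack principle}\label{s:bhp}

In this section $V=0$, and $Y$ is a strong Markov process with continuous paths, infinite lifetime and semigroup $P_s$. Fix $r>0$ and a continuous function $\varrho:E\to[0,\infty)$. Put
$$B_a=\{\varrho<a\},\qquad\sigma(a)=\inf\{s:\varrho(Y_s)\ge a\}.$$
We assume only that $Y$ is unlikely to cross an annulus quickly.

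\smallskip
\noindent{\bf (E)} There is $L\ge1$ such that, whenever $\varrho(z)\le a<a'\le3\wedge(a+1)$ and $\delta\in(0,1]$,
$$\P_z(\sigma(a')\le\delta r)\le L\exp\big(-L^{-1}(a'-a)^L\delta^{-1/L}\big).$$

For an open set $D\subset B_3$, let $\tau_D$ be the exit time of $X$ from $D$. For $h\ge0$ and $\delta\ge0$ put
$$\me(x)=\E_x[\tau_D\wedge T_r],\qquad\TT_\delta h(z)=\int_{\delta r}^\infty P_sh(z)\,\nu(r+s)\,ds.$$

\begin{thm}\label{t:bhp}
Assume {\bf (E)} and let $N>0$. Suppose that $h\ge0$ vanishes on $B_3\setminus D$ and that $h(x)=\E_x[h(X_{\tau_D});\tau_D<\infty]$ for $x\in D$. Then for $x\in D\cap B_{1/2}$,
$$c\,\me(x)\inf_{\varrho(z)\le1}\TT_0h(z)\le h(x)\le C\,\me(x)\sup_{\varrho(z)\le2,\ 0<\delta\le1}\delta^N\TT_\delta h(z).$$
The constants depend only on $\phi$, $L$ and $N$.
\end{thm}

\begin{proof}
Write $e=e_\infty$ and $\rho=\sigma(1)\wedge r$, so that $\me(x)=\E_xe(r)$. By {\bf (E)} and Lemma \ref{l:loc} with $\sigma_j=\sigma(\frac12(1+\frac1{j+1}))$,
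\begin{equation}\label{e:m}
\E_xe(\rho)\le\me(x)\le\E_x[e(\rho)r/\rho]\le C\,\E_xe(\rho).
\end{equation}

Given $Y$, let $\bar h(b)$ be the expected value of $h(Y_\cdot)$ at the first position of $b+S$ outside the set $A$ of \eqref{e:Av}; the value is zero if there is no such position. Then $h(z)=\E_z\bar h(0)$ for all $z$. For each finite stopping time $\xi$ of $Y$, the strong Markov property gives
\begin{equation}\label{e:mk}
\E_x[\bar h(\xi+s)\mid\FF_\xi]=P_sh(Y_\xi).
\end{equation}
An exit from $A$ at a position below $\sigma(3)$ contributes nothing to $\bar h(0)$. Decomposing at the jump across $c$, we therefore get, for almost all $c\in(0,\sigma(3))$,
\begin{equation}\label{e:h}
\bar h(0)=\int_0^c\Gamma_\infty(da)\int_c^\infty\nu(b-a)\bar h(b)\,db.
\end{equation}
Letting $c\downarrow\rho$ gives $\bar h(0)\ge e(\rho)\int_0^\infty\nu(r+s)\bar h(\rho+s)\,ds$. The lower bound follows from \eqref{e:m} and \eqref{e:mk}.

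For the upper bound let $a_j=2-1/(j+1)$ and $\rho_0=\rho$. For $j\ge1$ put
$$\rho_j=\sigma(a_j)\wedge(\rho_{j-1}+2^{1-j}r),\qquad\Omega_j=\{\sigma(a_j)<\rho_{j-1}+2^{1-j}r\}\in\FF_{\rho_j},$$
and let $\Omega_0$ be the whole space. Then $\rho_j\le3r\wedge\sigma(2)$ and $\varrho(Y_{\rho_j})\le a_j$. By {\bf (E)},
\begin{equation}\label{e:Om}
\P_x(\Omega_j\mid\FF_{\rho_{j-1}})\le C\exp(-cj^{-2L}2^{j/L}),\qquad j\ge1.
\end{equation}
By continuity of paths, there is a least $j$ with $\rho_j+2^{-j}r\le\sigma(3)$. For this $j$ the event $\Omega_j$ occurs.

Apply \eqref{e:dom} in \eqref{e:h}, and use $e(c)/U(c)\le e(\rho)/U(\rho)$. Then average over $c$ in the interval $\mathcal I=(\rho_j+2^{-j-1}r,\ \rho_j+2^{-j}r)\subset(0,4r)$. This yields
$$\bar h(0)\le\frac{e(\rho)}{U(\rho)}\int_{\rho_j+2^{-j-1}r}^\infty k(b)\bar h(b)\,db,\qquad k(b)=\frac1{|\mathcal I|}\int_{\mathcal I}\1_{\{c<b\}}\int_0^cu(a)\nu(b-a)\,da\,dc.$$
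For $b\le8r$ we have
$$k(b)\le\frac1{|\mathcal I|}\int_0^bu(a)(b-a)\nu(b-a)\,da\le\frac{C2^j}r\,(u*w)(b)=\frac{C2^j}r.$$
For $b>8r$ we have $k(b)\le U(4r)\nu(b/2)$. In both cases $k(b)\le C2^jU(r)\nu(r+b)$ by \eqref{e:sc}. Since $U(r)/U(\rho)\le r/\rho$, it follows that
$$\bar h(0)\le C\,e(\rho)\frac r\rho\sum_{j\ge0}2^j\1_{\Omega_j}\int_{2^{-j-1}r}^\infty\bar h(\rho_j+s)\nu(r+s)\,ds.$$
By \eqref{e:mk}, the conditional expectation of the last integral given $\FF_{\rho_j}$ is at most $2^{(j+1)N}$ times the supremum in the statement. Now sum over $j$, using \eqref{e:Om} and \eqref{e:m}.
\end{proof}

\begin{cor}\label{c:bhp}
Assume {\bf (E)}. Suppose also that $P_sk(z)\le L(r/s)^LP_{2r}k(z')$ for all $k\ge0$, $0<s\le r$ and $\varrho(z),\varrho(z')\le2$. If $h$ is as in Theorem \ref{t:bhp} and $\varrho(o)\le1$, then $h\simeq\me\cdot\TT_0h(o)$ on $D\cap B_{1/2}$, with constants independent of $D$.
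\end{cor}

\begin{proof}
For $s\ge r$ the hypothesis gives $P_sh(z)\le LP_{s+r}h(z')$. For $\delta r\le s\le r$, two applications of it give $P_sh(z)\le C\delta^{-L}P_{s'}h(z')$ for all $s'\in[3r,7r/2]$. Hence $\delta^L\TT_\delta h(z)\le C\TT_0h(z')$, and we take $N=L$.
\end{proof}

Under such a Harnack inequality for $Y$, the conclusion is of the type obtained in \cite{BKK15,CC}. Theorem \ref{t:bhp} itself requires no comparability of the jump kernel, as Example \ref{ex:master} illustrates.

\section{Examples}\label{s:ex}

\begin{example}
Let $D=E$ and $V=0$, so that any killing is part of $Y$, as in \cite{CKSV22}. Then $F_t(s)=t\,\P(S_t\le s)$ while $Y$ is alive, and
$$W(t,x,y)=t\int_0^\infty p(s,x,y)\,\P(S_t\le s)\,\nu(s)\,ds.$$
This is the jump kernel, multiplied by $t$, with the times below $\phi^{-1}(1/t)^{-1}$ damped. Theorem \ref{t:main} describes what becomes of this expression under any further killing.
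\end{example}

\begin{example}
Let $Y$ be generated by $\Delta+b\cdot\nabla-m^2$ on $\R^d$, with $b\in\R^d$ and $m\ge0$ constant. Its bridges are Brownian bridges. Regard $D$ and $V$ as independent of $\theta$. The proof of Theorem \ref{t:master} then gives
$$G_D(x,y)\simeq\int_0^\infty e^{-m^2s}p_s(y-x-sb)\,\nu(s)\,\me^+(\infty,z,z')\,\me^-(\infty,z,z')\,ds,$$
where $z=(x,0)$ and $z'=(y,-s)$. The constants are independent of $b$, $m$, $D$ and $V$. For $m>0$ the jump kernel decays exponentially, and the estimate keeps the exact rate at all distances.
\end{example}

\begin{example}
In Theorem \ref{t:neg} take $\phi(\lambda)=\lambda^\beta$. Suppose that $D$ contains $B(x,R/4)$ and $B(y,R/4)$, and that $V$ is comparable to constants $V_x$ and $V_y$ on these balls. By Lemma \ref{l:dur}(i), $\P_x^y(\rho\ge cR)\ge1/2$ for a small $c>0$. Hence $\me(t,x,y)\simeq t\wedge R^\beta\wedge V_x^{-1}$, and
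$$G_D(x,y)\simeq\frac{g(x,y)}{R^{1+\beta}}\,\big(R^\beta\wedge V_x^{-1}\big)\big(R^\beta\wedge V_y^{-1}\big).$$
If $t\le R^\beta\wedge V_x^{-1}\wedge V_y^{-1}$, then both factors $\pi$ in \eqref{e:neg2} are bounded below, and
$$q_D(t,x,y)\simeq t\,g(x,y)R^{-1-\beta}.$$
These estimates hold whatever $D$ and $V$ are outside the two balls.
\end{example}

\begin{example}\label{ex:master}
Consider $\phi(\partial_\theta-\Delta)$, with $r=1$ and $\varrho(x,\theta)=|x|\vee|\theta|^{1/2}$. The jump kernel vanishes on a half-space which depends on the starting point, so it is not comparable at nearby points. Condition {\bf (E)} holds. For $s<s'$ we have
$$p_s(x-y)\le(s'/s)^{d/2}\exp\Big(\frac{|x-x'|^2}{4(s'-s)}\Big)p_{s'}(x'-y).$$
It follows that
$$\TT_\delta h(z)\le C\delta^{-d/2}\TT_1h(0,5)\ \text{ if }\varrho(z)\le2,\qquad\TT_1h(0,-2)\le C\,\TT_0h(z)\ \text{ if }\varrho(z)\le1.$$
Thus, for every open space-time set $D\subset B_3$ and every $h$ as in Theorem \ref{t:bhp},
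$$c\,\me(z)\,\TT_1h(0,-2)\le h(z)\le C\,\me(z)\,\TT_1h(0,5),\qquad z\in D\cap B_{1/2}.$$
This is a boundary Harnack principle with a time lag, and its constants depend only on $d$ and $\phi$.
\end{example}

\end{document}
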